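\documentclass[a4paper,10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathrm{scal}}
\newcommand{\vo}{\mathrm{dvol}}
\newcommand{\pc}{{p_{crit}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tG}{\widetilde{G}}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\title{The complete Yamabe problem for generic metrics\\ of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the noncompact Yamabe problem for generic metrics of bounded geometry and uniformly positive scalar curvature. In every dimension $n\geq 3$, an open and dense set of such metrics is conformal to complete metrics of constant positive scalar curvature. Nothing is assumed about the ends, and genericity cannot be omitted. The proof uses minimizers of an exponentially weighted Yamabe functional.
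\end{abstract}

\section{Introduction}

By the work of Yamabe, Trudinger \cite{Tr}, Aubin \cite{Au} and Schoen \cite{Sch84}, every closed Riemannian manifold is conformal to one of constant scalar curvature. The counterpart for open manifolds was posed by Yau \cite{Yau} and Kazdan \cite{Kaz}:\\

{\it Is a complete noncompact Riemannian manifold $(M^n,g)$, $n\geq 3$, conformal to a complete manifold of constant scalar curvature?}\\

Jin \cite{Jin} showed that some hypothesis is needed. If the scalar curvature lies between two negative constants, the answer is yes, see Aviles and McOwen \cite{AM}. We are concerned with uniformly positive scalar curvature and look for a positive constant. Put $L_g=a_n\Delta_g+\s_g$ with $\Delta_g\geq0$ and $a_n=4\frac{n-1}{n-2}$, and let $\pc=\frac{2n}{n-2}$. The task is to find a positive solution of
\begin{equation}\label{yam}
L_gu=u^{\pc-1}
\end{equation}
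for which $u^{\frac{4}{n-2}}g$ is complete. The barrier method of the negative case does not apply, since small constants are now supersolutions and large constants are subsolutions.

Earlier work on \eqref{yam} is mainly of two kinds. The first is variational. For a nonempty open set $U\subset M$ write
\[
E_g(v)=\int_M\big(a_n|\d v|^2+\s_g v^2\big)\vo_g,\qquad
Q(U,g)=\inf_{v\in C_c^\infty(U)\setminus\{0\}}\frac{E_g(v)}{\Vert v\Vert_\pc^2}.
\]
Kim \cite{Kim}, Gro\ss e \cite{Gr} and Wei \cite{Wei} find minimizers, under various geometric hypotheses, when $Q(M,g)$ is smaller than the Yamabe invariant at infinity. The resulting metrics have finite volume and are in general incomplete.

The second kind yields complete metrics but requires a special structure. One such structure is a conformal compactification by a closed manifold. Here we mention Schoen \cite{Sch88}, Mazzeo and Pacard \cite{MP}, Silva Santos \cite{SS}, and the recent preprints of Chen and Ma \cite{CM} on punctured manifolds and of Li and Zhang \cite{LZ} on complements of closed subsets of the sphere. Another is a compact quotient, as in the work of Bettiol and Piccione \cite{BP}. We know of no earlier theorem that produces complete solutions of \eqref{yam} without information on the geometry at infinity.

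Bounded geometry and uniformly positive scalar curvature do not suffice: a capped half cylinder has no complete solution (Example \ref{cap}). We prove that such metrics are exceptional.

By \emph{bounded geometry} we mean that $g$ is complete, has positive injectivity radius, and that all covariant derivatives of the curvature, including the zeroth, are bounded. Put $\Vert h\Vert_{C^k}=\max_{j\leq k}\sup_M|\nabla^jh|_g$. Let $\cM$ be the set of metrics $g'$ with $\Vert g'\Vert_{C^k}<\infty$ for all $k$ and $g'\geq cg$ for some $c>0$, with the topology given by these norms. All its elements have bounded geometry and define the same space $\cM$. Let $\cM^+\subset\cM$ be the open subset on which $\inf\s>0$.

\begin{thm}\label{main}
Let $(M^n,g)$, $n\geq3$, be a connected noncompact manifold of bounded geometry with $\inf\s_g>0$. Let $k\geq2$ and $\epsilon>0$. Then there are $g'\in\cM^+$ with $\Vert g'-g\Vert_{C^k}<\epsilon$ and $\epsilon'>0$ with the following property. For every smooth metric $g''$ with $\Vert g''-g'\Vert_{C^2}<\epsilon'$, the equation $L_{g''}u=u^{\pc-1}$ has uncountably many smooth solutions with
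\[0<\inf u\leq\sup u<\infty.\]
In particular, every metric in an open and dense subset of $\cM^+$ is conformal to a complete metric of bounded geometry and constant scalar curvature $1$.
\end{thm}

The hypothesis on the scalar curvature is clearly necessary, up to a conformal change inside $\cM$. If one asks only for completeness, the perturbation need not change the geometry at infinity.

\begin{thm}\label{decay}
Let $(M,g)$, $k$ and $\epsilon$ be as in Theorem \ref{main}. There is a metric $g+h\in\cM^+$ which is conformal to a complete metric of constant scalar curvature $1$, such that $\Vert h\Vert_{C^k}<\epsilon$ and $|\nabla^jh|\to0$ at infinity for every $j\geq0$.
\end{thm}

We do not characterize the exceptional metrics.

Our starting point is the idea of Gro\ss e \cite{Gr} to restore compactness by a weight $\rho^\alpha$, where $\rho=e^{-\mathrm{dist}(z,\cdot)}$, and to follow the maximum point of the weighted minimizer as $\alpha$ becomes small. In \cite{Gr} the limit $\alpha\to0$ produces one decaying solution. We keep $\alpha$ small but positive and use all base points $z$. The maximum point then stays within a bounded distance of $z$, and no place nearby is noticeably better for the Yamabe functional. A small change of the metric makes this place strictly better than its surroundings, in the following sense.

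\begin{defi}\label{well}
Let $R\geq4$ and $\delta>0$. A point $x$ is an \emph{$(R,\delta)$-well} of a metric $g'$ if
\[Q(B_R(x),g')+\delta\leq Q\big(B_{3R}(x)\setminus\overline{B_1(x)},g'\big).\]
Here and below, balls and distances refer to the fixed metric $g$.
\end{defi}

This is a local version of the hypothesis in \cite{Kim,Gr}. We then construct a solution with one bump in each of infinitely many wells. If every point of $M$ is within a bounded distance of a well, the solution is bounded from below.

Variational constructions of solutions with many bumps go back to S\'er\'e \cite{Se} and to Coti Zelati and Rabinowitz \cite{CZR}. Closest in spirit to Theorem \ref{main} is the work of Alessio, Caldiroli and Montecchiari \cite{ACM}, who obtain infinitely many solutions of a subcritical equation on $\R^n$ for a generic coefficient. Our gluing argument combines the truncation of del Pino and Felmer \cite{dPF} with the dual action of Clarke and Ekeland \cite{CE}. It needs no nondegeneracy. In dimensions $3$, $4$ and $5$ we also use the positive mass theorem with arbitrary ends \cite{LLU,Zhu}.

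Section \ref{prel} contains the perturbations of the metric. In Section \ref{weighted} we solve the weighted problem and create the wells. In Section \ref{solution} we construct the solutions and prove both theorems. The analytic estimates that we use are gathered in Appendix \ref{app}.

\section{Preliminaries}\label{prel}

From now on $(M,g)$ is as in Theorem \ref{main}, with $\s_g\geq2s>0$. Let $\cU$ be the set of smooth metrics $g'$ with $\Vert g'-g\Vert_{C^2}<\epsilon_0$. We take $\epsilon_0$ so small that $\frac12g\leq g'\leq2g$ and $\s_{g'}\geq s$ on $\cU$. We omit the metric from the notation when it is clear. We write $Y=Q(S^n)$, $p_1=\frac12(2+\pc)$, and $H_1^2$ for the usual Sobolev space. A set $X\subset M$ is \emph{$\ell$-dense} if every point has distance at most $\ell$ from $X$, and \emph{coarsely dense} if this holds for some $\ell$.

For $g'\in\cU$ the form $E_{g'}$ is uniformly equivalent to the squared $H_1^2$-norm. By the Sobolev embedding and interpolation there is $q_0>0$ with
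\begin{equation}\label{sob}
E_{g'}(v)\geq q_0\Vert v\Vert_p^2\qquad\text{for } g'\in\cU,\ v\in H_1^2,\ 2\leq p\leq\pc.
\end{equation}
Together with Aubin's upper bound \cite{Au} this gives $q_0\leq Q(U,g')\leq Y$. Passing from $g'$ to $g''\in\cU$ changes $E$ and $\Vert\cdot\Vert_\pc$ by factors $1+O(\Vert g'-g''\Vert_{C^2})$. Hence
\begin{equation}\label{cont}
|Q(U,g')-Q(U,g'')|\leq C\Vert g'-g''\Vert_{C^2}
\end{equation}
with $C$ independent of $U$.

It is classical that an oscillation of the metric lowers the total scalar curvature, compare \cite{El}. We need a uniform version. Fix $r_0\in(0,1]$ such that in normal coordinates on each ball $B_{r_0}(x)$ the metric $g$, its inverse and all their derivatives are bounded independently of $x$.

\begin{lem}\label{lower}
Let $g_1\in\cM$, $k\geq2$ and $\epsilon,\gamma>0$. There is $\sigma>0$ with the following property. If $x\in M$ and
\[\int_{B_{r_0/2}(x)}v^2\geq\gamma\Vert v\Vert^2_{H_1^2(B_{r_0}(x))},\]
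then there is $h$ with compact support in $B_{r_0}(x)$ and $\Vert h\Vert_{C^k}\leq\epsilon$ such that $g_1+h$ has the same volume form as $g_1$ and
\[E_{g_1+h}(v)-E_{g_1}(v)\leq-\sigma\int_{B_{r_0/2}(x)}v^2.\]
Here both energies are taken over $B_{r_0}(x)$. Each norm $\Vert h\Vert_{C^j}$ is bounded independently of $x$ and $v$.
\end{lem}

\begin{proof}
Let $y$ be normal coordinates at $x$. Let $\omega^1,\dots,\omega^n$ be the $g_1$-orthonormal coframe obtained from $\d y^1,\dots,\d y^n$ by the Gram--Schmidt process. Fix a cut-off function $\phi(y)$ with support in $B_{r_0}(x)$ that equals $1$ on $B_{r_0/2}(x)$. For $0<t\leq1\leq\lambda$ and $\vartheta\in\{0,\frac\pi2,\pi,\frac{3\pi}2\}$ put
\[
\tau=t\sin(\lambda y^1+\vartheta),\qquad
h=(e^{\tau\phi}-1)\,\omega^2\otimes\omega^2+(e^{-\tau\phi}-1)\,\omega^3\otimes\omega^3.
\]
The metrics $g_1$ and $g_1+h$ have the same volume form. The level sets $\Sigma$ of $y^1$ have the same unit normal $\nu$ and the same lapse $N=|\d y^1|^{-1}$ in both metrics. Therefore they also have the same mean curvature $H=\mathrm{div}\,\nu$. The Gauss equation and the variation formula for $H$ give
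\[\s=\s_\Sigma+2N^{-1}\Delta_\Sigma N-2\nu(H)-H^2-|\mathrm{II}|^2.\]
Since $\tau$ is constant on each $\Sigma$, derivatives of $\tau$ enter only through the second fundamental form. The latter equals
\[\tfrac12\phi\,\nu(\tau)\big(e^{\tau\phi}\omega^2\otimes\omega^2-e^{-\tau\phi}\omega^3\otimes\omega^3\big)\]
plus a smooth function of $(y,\tau)$. Consequently
\[\s_{g_1+h}=F_0(y,\tau)+F_1(y,\tau)\nu(\tau)-\tfrac12\phi^2\nu(\tau)^2,\]
where $F_0(y,0)=\s_{g_1}$, and $F_0$, $F_1$ and their derivatives are bounded independently of $x$, $t$ and $\lambda$.

Now average over the four values of $\vartheta$. A shift by $\pi$ reverses the signs of $\tau$ and $\nu(\tau)$, and the mean of $\nu(\tau)^2$ is $\frac12t^2\lambda^2N^{-2}$. The mean of $|\d v|^2_{g_1+h}$ is at most $(1+Ct^2)|\d v|_{g_1}^2$. So for at least one $\vartheta$
\[
E_{g_1+h}(v)-E_{g_1}(v)\leq-ct^2\lambda^2\int_{B_{r_0/2}(x)}v^2+Ct^2\lambda\Vert v\Vert^2_{H_1^2(B_{r_0}(x))}.
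\]
Choose first $\lambda\geq 2C/(c\gamma)$ and then $t$ so small that $\Vert h\Vert_{C^k}\leq\epsilon$.
\end{proof}

Next we arrange a strict Aubin inequality, first once and then near every point. We use the following form of the positive mass theorem \cite{LLU,Zhu}. If a complete manifold of dimension $3\leq n\leq7$ has nonnegative scalar curvature, then each end that is asymptotically flat of order greater than $\frac{n-2}2$, with scalar curvature integrable on that end, has nonnegative mass. The other ends are arbitrary. In particular one may pass to the orientation cover.

\begin{lem}\label{aubin}
For $k\geq2$ and $\epsilon>0$ there is a compactly supported $h$ with $\Vert h\Vert_{C^k}<\epsilon$ and $Q(M,g+h)<Y$.
\end{lem}

\begin{proof}
We may assume $\epsilon<\epsilon_0$. Fix $z\in M$. If $n\geq6$, a small change of the $2$-jet of $g$ at $z$ makes the Weyl tensor nonzero there. Aubin's test functions \cite{Au,LP}, which are supported near $z$, then give the claim.

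Let $n\leq5$. Choose $\tilde g=\varphi^{\frac4{n-2}}g$, with $\varphi=1$ outside $B_1(z)$, which has conformal normal coordinates $y$ at $z$. The operator $L=L_{\tilde g}$ is coercive on $H_1^2$. So it has a positive Green function $G$ with pole $z$ that lies in $H_1^2$ away from the pole. We normalize $LG=c_n\delta_z$, $c_n>0$, so that $G=|y|^{2-n}+A+o(1)$, see \cite[Section 6]{LP}. For $\tau>0$ the metric
\[(G+\tau\varphi^{-1})^{\frac4{n-2}}\tilde g=(\varphi G+\tau)^{\frac4{n-2}}g\]
on $M\setminus\{z\}$ is complete and has positive scalar curvature. Its end at $z$ satisfies the hypotheses of the positive mass theorem, and its mass is a positive multiple of $A+\tau\varphi(z)^{-1}$, see \cite[Sections 6 and 9]{LP}. Letting $\tau\to0$ we get $A\geq0$.

Apply Lemma \ref{lower} to $v=G$ on a ball that is disjoint from $B_2(z)$, and put $L'=L_{\tilde g+h}$. The function $F=(L'-L)G$ is smooth with compact support, and $\int GF<0$. The Green function of $L'$ is $G'=G+w$, where $w\in H_1^2$ solves $L'w=-F$. Hence
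\[c_nw(z)=-\int G'F=-\int GF+E_{\tilde g+h}(w)>0.\]
(This is the variational description of the mass in \cite{HH}.) So the constant term of $G'$ is positive, and Schoen's test function \cite{Sch84} has Yamabe quotient less than $Y$. His computation is unchanged on $M$: outside a small ball the test function is a multiple of $G'$, lies in $H_1^2$, and contributes only a boundary term to the energy. Finally, $\tilde g+h$ is conformal to $g+h$.
\end{proof}

\begin{lem}\label{uniform}
For $k\geq2$ and $\epsilon>0$ there are $g_1\in\cM\cap\cU$ with $\Vert g_1-g\Vert_{C^k}<\epsilon$ and $R_0,\delta_0>0$ such that
\begin{equation}\label{ua}
Q(B_{R_0}(z),g_1)\leq Y-3\delta_0\qquad\text{for all }z\in M.
\end{equation}
\end{lem}

\begin{proof}
Assume $\epsilon<\epsilon_0$. We claim that there is $m\in\mathbb N$ such that for each $z$ some $h_z$ with compact support in $B_m(z)$ satisfies
\[\Vert h_z\Vert_{C^{k+1}}<\tfrac\epsilon2,\qquad Q(B_m(z),g+h_z)<Y-\tfrac1m.\]
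Otherwise this fails for every $m$ at some point $z_m$. By bounded geometry, a subsequence of $(M,g,z_m)$ converges smoothly in the pointed sense. The limit is again connected and noncompact, has bounded geometry and satisfies $\s\geq2s$. On the limit, Lemma \ref{aubin} provides a compactly supported perturbation of $C^{k+1}$-norm less than $\frac\epsilon4$ and a compactly supported test function with quotient less than $Y$. Transplanting both to $M$ gives a contradiction for large $m$.

Let $h$ be the sum of the $h_z$ over a maximal $2m$-separated set. Their supports are disjoint, and $Q(B_{3m}(z),g+h)<Y-\frac1m$ for every $z\in M$. Since $h$ is bounded in $C^{k+1}$, mollification in a uniform atlas approximates it in $C^k$ by tensors with all derivatives bounded. The lemma follows from \eqref{cont}.
\end{proof}

\section{Solution of the weighted problem}\label{weighted}

In this section we work with a metric $g_1\in\cM\cap\cU$ that satisfies \eqref{ua}. Constants may depend on $g_1$. For $z\in M$ put $\rho=e^{-\mathrm{dist}(z,\cdot)}$ and, following \cite{Gr},
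\[Q_p^\alpha=\inf\big\{E(v)\ \big|\ v\in H_1^2,\ \Vert\rho^\alpha v\Vert_p=1\big\},\qquad Q^\alpha=Q^\alpha_\pc.\]
The next lemma follows the scheme of \cite{Gr}. What matters for us is that the bounds depend neither on $z$ nor on $\alpha$.

\begin{lem}\label{minimizer}
There are $\alpha_0,c_0>0$ such that for all $z\in M$ and $0<\alpha\leq\alpha_0$ we have $Q^\alpha\leq Y$, and $Q^\alpha$ is attained by a function $v\geq0$. This function has a maximum point $x$, and
\[\rho^\alpha(x)\geq c_0,\qquad\int_{B_{r_0/2}(x)}v^2\geq c_0.\]
\end{lem}

\begin{proof}
By \eqref{ua} we have $Q^\alpha\leq e^{2\alpha R_0}(Y-3\delta_0)\leq Y-2\delta_0$ if $\alpha_0$ is small. Inserting fixed test functions shows that $\limsup_{p\nearrow\pc}Q_p^\alpha\leq Q^\alpha$. So $Q_p^\alpha\leq Y-\delta_0$ for $p<\pc$ close to $\pc$.

For such $p$ the map $v\mapsto\rho^\alpha v$ is compact from $H_1^2$ to $L^p$ (Remark \ref{facts}.i). Hence there is a minimizer $v_p\geq0$, and it solves
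\[Lv_p=Vv_p,\qquad V=Q_p^\alpha\rho^{\alpha p}v_p^{p-2}\leq Q_p^\alpha(\rho^\alpha v_p)^{p-2}.\]
Thus $\Vert V\Vert_{\frac p{p-2}}\leq Y-\delta_0$, and $\Vert v_p\Vert_p^2\leq Y/q_0$ by \eqref{sob}. Lemma \ref{sup} gives $v_p\leq C$, with $C$ independent of $z$, $\alpha$ and $p$.

Let $p\to\pc$. A subsequence converges weakly in $H_1^2$ and almost everywhere to some $v$ with $0\leq v\leq C$ and $E(v)\leq Q^\alpha$. The integral of $\rho^{\alpha p}v_p^p$ over $M\setminus B_T(z)$ is at most $Ce^{-2\alpha T}$. Therefore $\Vert\rho^\alpha v\Vert_\pc=1$, and $v$ is a minimizer. It is a $C^2$ solution of
\[Lv=Q^\alpha\rho^{\alpha\pc}v^{\pc-1}.\]
As $v\leq C$, Remark \ref{facts}.iii gives $v(y)\leq C\Vert v\Vert_{L^2(B_{r_0/2}(y))}$ for all $y$. So $v$ tends to zero at infinity and has a maximum point $x$. There $\Delta v\geq0$, and hence
\[s\leq Y\rho^{\alpha\pc}(x)\,v(x)^{\pc-2}.\]
Since $v\leq C$ and $\rho\leq1$, this bounds both $\rho^\alpha(x)$ and $v(x)$ from below. The bound for the integral follows from the one for $v(x)$.
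\end{proof}

We now turn these maximum points into wells. It is essential that $\delta$ is fixed before $R$.

\begin{lem}\label{wells}
Let $k\geq2$ and $\epsilon>0$. There is $\delta>0$ such that for all sufficiently large $R$ and all $D\geq4R$ the following holds. There is $g'\in\cM\cap\cU$ with $\Vert g'-g_1\Vert_{C^k}\leq\epsilon$ which has a coarsely dense, $2D$-separated set of $(R,2\delta)$-wells.
\end{lem}

\begin{proof}
Decrease $\epsilon$ so that all metrics in question lie in $\cU$. Let $z$, $\alpha$, $v$ and $x$ be as in Lemma \ref{minimizer}. Since $E(v)\leq Y$, Lemma \ref{lower} applies with a fixed $\gamma$. It gives $h$, supported in $B_1(x)$ and preserving the volume form, with
\[E_{g_1+h}(v)\leq Q^\alpha-2\sigma_1,\]
where $\sigma_1>0$ is independent of $z$ and $\alpha$.

On $B_{3R}(x)$ we have $\rho^\alpha\geq e^{-3\alpha R}\rho^\alpha(x)$, and $h$ vanishes outside $B_1(x)$. So the definition of $Q^\alpha$ gives
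\begin{equation}\label{outer}
Q\big(B_{3R}(x)\setminus\overline{B_1(x)},g_1+h\big)\geq e^{-6\alpha R}\rho^{2\alpha}(x)\,Q^\alpha.
\end{equation}

Choose Lipschitz functions $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$ and $|\d\chi_j|\leq C/R$, where $\chi_1$ has compact support in $B_R(x)$ and equals $1$ on $B_1(x)$. If $R$ is large, independently of $z$ and $\alpha$, then
\[E_{g_1+h}(\chi_1v)+E_{g_1}(\chi_2v)\leq E_{g_1+h}(v)+CR^{-2}\leq Q^\alpha-\sigma_1.\]
Put $m_j=\Vert\rho^\alpha\chi_jv\Vert_\pc^2$. Then $0<m_1\leq1$, and $m_1+m_2\geq1$ by the triangle inequality in $L^{\pc/2}$. As $E_{g_1}(\chi_2v)\geq Q^\alpha m_2$, we obtain $E_{g_1+h}(\chi_1v)\leq(Q^\alpha-\sigma_1)m_1$. In particular $Q^\alpha>\sigma_1$, and
\begin{equation}\label{inner}
Q(B_R(x),g_1+h)\leq e^{2\alpha R}\rho^{2\alpha}(x)\,(Q^\alpha-\sigma_1).
\end{equation}
The right side of \eqref{outer} exceeds that of \eqref{inner} by at least $c_0^2\sigma_1-Y(e^{2\alpha R}-e^{-6\alpha R})$. Put $\delta=\frac14c_0^2\sigma_1$, and fix $\alpha$ so small, depending on $R$, that this is at least $2\delta$. Then $x$ is an $(R,2\delta)$-well of $g_1+h$, and
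\[\mathrm{dist}(x,z)\leq\ell:=\alpha^{-1}|\log c_0|.\]

Finally, let $z$ run through a maximal $(2D+2\ell)$-separated set and add all the corresponding tensors $h$ to $g_1$. The points $x$ are coarsely dense and $2D$-separated, and each ball $B_{3R}(x)$ meets the support of only its own perturbation. The new metric lies in $\cM$ by the last statement of Lemma \ref{lower}.
\end{proof}

\section{Solution of the Yamabe equation}\label{solution}

We show that every sufficiently separated family of wells carries a solution.

\begin{thm}\label{glue}
There are $\theta_0\in(0,1)$ and functions $R(\delta)\geq4$, $C(\delta)$ and $D(R)\geq4R$, depending only on $(M,g)$, with the following property. Let $g'\in\cU$, and let $x_i$, $i\in I\neq\emptyset$, be $(R_i,\delta_i)$-wells of $g'$. Assume that $R_i\geq R(\delta_i)$ and that the balls $B_{D(R_i)}(x_i)$ are pairwise disjoint. Put $B_i=B_{R_i}(x_i)$. Then $L_{g'}u=u^{\pc-1}$ has a smooth positive solution with
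\[u^{\pc-2}\leq\theta_0\ \text{ on } M\setminus\bigcup_iB_i,\qquad\theta_0<\sup_{B_i}u^{\pc-2}\leq C(\delta_i)\ \text{ for all } i\in I.\]
\end{thm}

We first treat finitely many wells and a subcritical exponent, with the nonlinearity truncated outside the wells. Lemma \ref{interaction} bounds the interaction of the wells, and Lemma \ref{minmax} solves the truncated problem. Then we show that the truncation is inactive and pass to the limit. Constants $c$, $C$ without an argument depend only on $(M,g)$. In particular they do not depend on the number of wells.

Let $I=\{1,\dots,m\}$ and $B=\bigcup B_i$, and write $2B_i$, $3B_i$ for the concentric balls of radii $2R_i$, $3R_i$. Let $A_i$ be $3B_i$ with the closed unit ball around $x_i$ removed, and put $q_i=Q(A_i,g')\leq Y$. If $p\in[p_1,\pc)$ is close enough to $\pc$, then Definition \ref{well} and H\"older's inequality on $A_i$ give
\begin{align}
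E(\phi_i)&\leq(q_i-\tfrac34\delta_i)\Vert\phi_i\Vert_p^2&&\text{for some nonzero $\phi_i\geq0$ supported in $B_i$},\label{P1}\\
E(\phi)&\geq(q_i-\tfrac14\delta_i)\Vert\phi\Vert_p^2&&\text{for all $\phi\in H_1^2$ with compact support in $A_i$}.\label{P2}
\end{align}
Fix such a $p$ and let $p'=\frac p{p-1}$.

The numbers $0<\theta_i\leq\theta_0\leq\frac s{2\pc}$ will be chosen later. Let $\theta$ be the function that equals $\theta_i$ on $2B_i$ and $\theta_0$ elsewhere. Put
\[\psi(y,t)=\min\{t_+^{\,p-1},\theta(y)t_+\}\ \text{ for }y\notin B,\qquad\psi(y,t)=0\ \text{ for }y\in B,\]
where $t_+=\max\{t,0\}$. As a function of $t$, $\psi$ is nondecreasing with Lipschitz constant at most $\pc\theta\leq\frac s2$. So
\[\Psi(u)=\tfrac12E(u)-\int_M\int_0^{u(y)}\psi(y,t)\,\d t\,\vo(y)\]
is uniformly convex on $H_1^2$. Write $\langle f,u\rangle=\int fu$, and for $f\in L^{p'}(B)$ put
\[W(f)=\max_{u\in H_1^2}\big(\langle f,u\rangle-\Psi(u)\big).\]
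The maximum is attained at the unique solution $u[f]$ of $Lu=f+\psi(\cdot,u)$. The functional $W$ is $C^1$ with derivative $u[f]$. It is weakly continuous on bounded sets, because $L^{p'}(B)$ embeds compactly into the dual of $H_1^2$.

The operators $G=L^{-1}$ and $\tG=(L-\pc\theta)^{-1}$ preserve positivity. The difference $u[f]-u[f']$ solves $(L-V)w=f-f'$ for some $V$ with $0\leq V\leq\pc\theta$. So it equals the Neumann series $\sum_{j\geq0}(GV)^jG(f-f')$, and we get pointwise
\begin{equation}\label{neumann}
\big|u[f]-u[f']-G(f-f')\big|\leq(\tG-G)|f-f'|.
\end{equation}
Moreover $0\leq u[f]\leq\tG f$ if $f\geq0$. We put
\[\cB_i=\{f\in L^{p'}(B_i)\ |\ f\geq0,\ \Vert f\Vert_{p'}\leq1\}.\]

\begin{lem}\label{interaction}
The function $D(R)$ can be chosen such that for all $f_j\in\cB_j$ and all $i$ the function $w=\tG\sum_jf_j$ satisfies
\begin{itemize}
\item[a)] $\Vert w\Vert_{L^2(3B_i)}+\Vert w\Vert_{L^p(3B_i)}\leq C$ and $\Vert w\Vert_{L^2(3B_i\setminus2B_i)}\leq CR_i^{-1}$,
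\item[b)] $\langle f_i,w-Gf_i\rangle\leq\eta_i:=C(\theta_i+R_i^{-1})$.
\end{itemize}
\end{lem}

\begin{proof}
Put $w_i=\tG f_i$. From $\frac12E(w_i)\leq\langle f_i,w_i\rangle\leq\Vert w_i\Vert_p$ and \eqref{sob} we get $E(w_i)\leq C$. Test the equation for $w_i$ with $\zeta^2w_i$, where $\zeta=0$ on $B_i$, $\zeta=1$ outside $2B_i$ and $|\d\zeta|\leq C/R_i$. This gives $\Vert w_i\Vert_{L^2(M\setminus2B_i)}\leq C/R_i$. Since $0\leq Gf_i\leq w_i$, it follows that
\[\langle f_i,w_i-Gf_i\rangle=\pc\int\theta\,w_i\,Gf_i\leq C(\theta_i+R_i^{-2}).\]

It remains to make the norms of $w-w_i$ in $L^2(3B_i)$ and $L^p(3B_i)$ at most $R_i^{-1}$. Let $\tG(y,y')$ be the kernel of $\tG$. It is the minimal positive Green function of $L-\pc\theta$. Let $r_y$ be the smoothed distance from Remark \ref{facts}.ii. For a small fixed $\beta>0$ we have $(L-\pc\theta)e^{\beta r_y}\geq\frac s4e^{\beta r_y}$, because $\s-\pc\theta\geq\frac s2$. By minimality of the Green function,
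\[\int_M\tG(y,y')\,e^{\beta\,\mathrm{dist}(y,y')}\,\vo(y')\leq C.\]
Let $y\in3B_i$. The balls $B_j'=B_{R_j+1}(x_j)$, $j\neq i$, are disjoint and have distance at least $D(R_i)-3R_i$ from $y$. By Remark \ref{facts}.iii, the supremum of $\tG(y,\cdot)$ on $B_j$ is at most $C\int_{B_j'}\tG(y,\cdot)$. By interpolation the same bound holds for its norm in $L^p(B_j)$. Hence
\[0\leq(w-w_i)(y)\leq C\sum_{j\neq i}\int_{B_j'}\tG(y,\cdot)\leq Ce^{-\beta(D(R_i)-3R_i)}.\]
The volume of $3B_i$ is bounded in terms of $R_i$, so it suffices to take $D(R)$ large.
\end{proof}

\begin{lem}\label{minmax}
There is $c_*>0$, depending only on $(M,g)$, such that the following holds if $\eta_i\leq c_*\delta_i$ for all $i$. There is a solution $u\in H_1^2$ of
\begin{equation}\label{trunc}
Lu=1_Bu^{p-1}+\psi(\cdot,u)
\end{equation}
with $0\leq u\leq Cw$ for some $w$ as in Lemma \ref{interaction}, and with
\begin{equation}\label{norms}
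c\leq\Vert u\Vert_{L^p(B_i)}^{p-2}\leq q_i-\tfrac12\delta_i\qquad\text{for all } i.
\end{equation}
\end{lem}

\begin{proof}
As $\delta_i\leq Y$, all $\eta_i$ are small if $c_*$ is small. The form $b(f)=\langle f,Gf\rangle$ is weakly continuous on $\cB_i$, and it is at most $1/q_0$ by \eqref{sob}. Let $b_i$ be its maximum on $\cB_i$. For $f=(\phi_i/\Vert\phi_i\Vert_p)^{p-1}$ we have $\Vert\phi_i\Vert_p^2=\langle f,\phi_i\rangle^2\leq b(f)E(\phi_i)$. So \eqref{P1} gives
\begin{equation}\label{bmax}
b_i\geq(q_i-\tfrac34\delta_i)^{-1}>Y^{-1}.
\end{equation}

Consider the concave functions $\varphi_b(t)=t^{p'-1}-bt$. There are $0<\underline t<\overline t$ and $c_1>0$ such that $\varphi_b(\underline t)\geq2c_1$ and $\varphi_b(\overline t)\leq-2c_1$ for all $p\in[p_1,\pc]$ and all $b\in[\frac1{2Y},\frac1{q_0}]$. By concavity,
\begin{equation}\label{slope}
\varphi_b(t)-\varphi_b(t')\geq\frac{c_1}{\overline t}(t'-t)\qquad\text{if }\ \underline t\leq t\leq t'\leq\overline t\ \text{ and }\ \varphi_b(t)\leq c_1.
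\end{equation}

Let $\mathcal C$ be the weakly compact set of all $f=(f_1,\dots,f_m)$ with $f_i\in\cB_i$ and $b(f_i)\geq\frac1{2Y}$. Write $t\cdot f=\sum t_if_i$ and put
\[J(t,f)=\sum_i\frac{t_i^{p'}}{p'}-W(t\cdot f),\qquad\Phi(f)=\max_{t\in[\underline t,\overline t]^m}J(t,f).\]
The function $\Phi$ is weakly lower semicontinuous, so it has a minimizer on $\mathcal C$. For every $f\in\mathcal C$ we have
\[\partial_{t_i}J=\varphi_{b(f_i)}(t_i)-e_i(t),\qquad e_i(t):=\langle f_i,u[t\cdot f]\rangle-b(f_i)t_i.\]
Here $e_i(0)=0$. By \eqref{neumann} and Lemma \ref{interaction}.b,
\begin{equation}\label{lip}
|e_i(t)-e_i(t')|\leq\eta_i\max_j|t_j-t_j'|,\qquad\text{so }\ |e_i|\leq\eta_i\overline t\ \text{ on }[0,\overline t]^m.
\end{equation}
From now on $f$ is a minimizer of $\Phi$.

\emph{Step 1: $J(\cdot,f)$ has a unique maximum point $t^*$, and it is interior.} For small $c_*$ we have $|e_i|\leq c_1$. So $\partial_{t_i}J$ is positive where $t_i=\underline t$ and negative where $t_i=\overline t$. Every maximum point is therefore interior and satisfies $\varphi_{b(f_i)}(t_i)=e_i(t)$. For two such points, \eqref{slope} and \eqref{lip} give
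\[\frac{c_1}{\overline t}|t_i-t_i'|\leq\eta_i\max_j|t_j-t_j'|\qquad\text{for all } i.\]
Hence they coincide if $c_*$ is small.

\emph{Step 2: $b(f_i)$ is almost maximal.} By \eqref{lip}, $W(t\cdot f)$ differs from $W(\sum_{j\neq i}t_jf_j)+\frac12b(f_i)t_i^2$ by at most $\eta_i\overline t^2$. The same holds if $f_i$ is replaced by a maximizer of $b$ on $\cB_i$. This replacement thus lowers $J(t,f)$ by at least $\frac12\underline t^2(b_i-b(f_i))-2\eta_i\overline t^2$, for all $t\in[\underline t,\overline t]^m$ at once. Since $f$ minimizes $\Phi$,
\begin{equation}\label{almost}
b(f_i)\geq b_i-C\eta_i>\frac1{2Y}.
\end{equation}

\emph{Step 3: $u=u[t^*\cdot f]$ solves \eqref{trunc}.} We claim that $f_i$ maximizes $\langle\cdot,u\rangle$ on $\cB_i$. Suppose that $\langle\tilde f-f_i,u\rangle>0$ for some $\tilde f\in\cB_i$. Let $f^\tau$ be obtained by replacing $f_i$ with $f_i+\tau(\tilde f-f_i)$. By \eqref{almost}, $f^\tau\in\mathcal C$ for small $\tau>0$. The derivative $\partial_\tau J(t,f^\tau)$ is continuous, and it is negative at $(t^*,0)$. So $J(t,f^\tau)<\Phi(f)$ for small $\tau>0$ and all $t$ in a neighborhood of $t^*$. For the remaining $t$ the same holds by Step 1 and compactness. This contradicts the minimality of $f$ and proves the claim.

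The equation $\partial_{t_i}J=0$ and the equality case of H\"older's inequality now give
\[(t_i^*)^{p'-1}=\langle f_i,u\rangle=\Vert u\Vert_{L^p(B_i)},\qquad f_i=\Vert u\Vert_{L^p(B_i)}^{1-p}\,u^{p-1}\ \text{ on }B_i.\]
Since $(p'-1)(p-1)=1$, we get $t_i^*f_i=u^{p-1}$ on $B_i$. This is \eqref{trunc}. Moreover $0\leq u\leq\overline t\,\tG\sum_jf_j$.

Finally, $\Vert u\Vert_{L^p(B_i)}^{p-2}=(t_i^*)^{2-p'}\geq\min\{1,\underline t\}$. By \eqref{lip}, \eqref{almost} and \eqref{bmax},
\[(t_i^*)^{p'-2}=b(f_i)+\frac{e_i(t^*)}{t_i^*}\geq\frac1{q_i-\frac34\delta_i}-C\eta_i\geq\frac1{q_i-\frac12\delta_i},\]
provided that $Cc_*\leq\frac1{4Y^2}$. This proves \eqref{norms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
We choose the parameters in the following order: first $\theta_0$, then $\theta_i$ in terms of $\delta_i$, and then $R(\delta_i)$. We require $\theta_i\leq\frac{s\delta_i}{8Y}$, and we take $\theta_i$ so small and $R(\delta_i)$ so large that $\eta_i\leq c_*\delta_i$. Let $u$ be given by Lemma \ref{minmax}. It is continuous, since $p$ is subcritical.

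By \eqref{norms} and Lemma \ref{interaction}.a we have $\int_{B_i}u^p\geq c$ and $\int_{B_i}u^2\leq C$. So $\sup_{B_i}u^{p-2}\geq c/C$. These constants do not depend on $\theta_0$, and we fix $\theta_0<1$ such that
\begin{equation}\label{marker}
\sup_{B_i}u^{p-2}\geq2\theta_0.
\end{equation}

On $3B_i$ we have $a_n\Delta u\leq Vu$ with $V=1_{B_i}u^{p-2}$, because $\theta\leq s$. By \eqref{norms} and Lemma \ref{interaction}.a, Lemma \ref{sup} applies. It gives
\begin{equation}\label{local}
u(y)\leq C(\delta_i)\Vert u\Vert_{L^2(B_1(y))}\qquad\text{for }y\in\overline{2B_i}.
\end{equation}
In particular $u$ is bounded on $2B_i$ in terms of $\delta_i$.

Next we show that the truncation is inactive. Let $0\leq\zeta\leq1$ have compact support in $A_i$, satisfy $|\d\zeta|\leq C/R_i$, and equal $1$ where $R_i-1\leq\mathrm{dist}(x_i,\cdot)\leq2R_i+1$. Test \eqref{trunc} with $\zeta^2u$. By Lemma \ref{interaction}.a, the term containing $|\d\zeta|^2$ and the contribution of $\psi$ on $3B_i\setminus2B_i$ are at most $CR_i^{-2}$. With \eqref{norms} and \eqref{P2} we obtain
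\begin{align*}
E(\zeta u)&\leq\Vert u\Vert_{L^p(B_i)}^{p-2}\Vert\zeta u\Vert_p^2+\theta_i\Vert\zeta u\Vert_2^2+CR_i^{-2}\\
&\leq\Big(\frac{q_i-\frac12\delta_i}{q_i-\frac14\delta_i}+\frac{\theta_i}s\Big)E(\zeta u)+CR_i^{-2}
\leq\Big(1-\frac{\delta_i}{8Y}\Big)E(\zeta u)+CR_i^{-2}.
\end{align*}
Together with \eqref{local} this gives $u\leq C(\delta_i)/R_i$ on $\overline{2B_i}\setminus B_i$. If $R(\delta_i)$ is large enough, then $u^{p-2}\leq\theta_i$ on this set for all $p\geq p_1$. Outside $B$ we have $(L-\theta)u\leq0$. Since $u\in H_1^2$, the maximum principle gives $u^{p-2}\leq\max_i\theta_i\leq\theta_0$ there. Altogether $u^{p-2}\leq\theta$ on $M\setminus B$, and hence
\[Lu=u^{p-1}\quad\text{on }M.\]

In general, $I$ is countable and the family $(B_i)$ is locally finite. Exhaust $I$ by finite sets $I_j$, and choose exponents $p^{(j)}\to\pc$ for which \eqref{P1} and \eqref{P2} hold on $I_j$. The corresponding solutions are locally uniformly bounded. By interior estimates, a subsequence converges in $C^2$ on compact sets to a solution $u\geq0$ of $Lu=u^{\pc-1}$. The upper bounds and \eqref{marker} pass to the limit. By the strong maximum principle $u$ is positive, and so it is smooth.
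\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{uniform} and then Lemma \ref{wells}, both with $\frac\epsilon2$. Choose $R\geq R(\delta)$ large and $D=D(R)$. We obtain $g'$ and a coarsely dense, $2D(R)$-separated set $X$ of $(R,2\delta)$-wells of $g'$. By \eqref{cont} there is $\epsilon'>0$ such that every $g''$ with $\Vert g''-g'\Vert_{C^2}<\epsilon'$ lies in $\cU$ and has all points of $X$ as $(R,\delta)$-wells.

For each nonempty $X'\subset X$, Theorem \ref{glue} gives a bounded solution $u$ for $g''$. Different subsets give different solutions, since $X'$ consists of those $x\in X$ for which $\sup_{B_R(x)}u^{\pc-2}>\theta_0$. The function $u$ solves a linear equation with a bounded potential. If $X'$ is coarsely dense, the Harnack inequality therefore gives $\inf u>0$.

There are uncountably many such subsets. Indeed, as $M$ is connected and unbounded, there is $\ell$ such that each point of $X$ has another point of $X$ within distance $\ell$. A maximal $2\ell$-separated subset $X_0\subset X$ is coarsely dense, and $X\setminus X_0$ is infinite. Every $X'$ with $X_0\subset X'\subset X$ will do.

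If $g''\in\cM$, then Schauder estimates bound all derivatives of $u$, so $u^{\frac4{n-2}}g''\in\cM$. Since $g$ can be replaced by any element of $\cM^+$, the last statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Fix $z\in M$. For large numbers $T_j$ with $T_{j+1}\geq4T_j$ put
\[S_j=\{T_j\leq\mathrm{dist}(z,\cdot)\leq2T_j\}.\]
By Remark \ref{facts}.ii there are cut-off functions $\chi_j$ with disjoint compact supports and $\chi_j=1$ on $S_j$, whose derivatives are bounded independently of $j$ and $T_j$.

As in the previous proof, choose metrics $g_j\in\cM$ with $\ell_j$-dense, $2D(R_j)$-separated sets $X_j$ of $(R_j,\delta_j)$-wells, where $R_j\geq R(\delta_j)$. We take $g_j$ so close to $g$ that
\[\Vert\chi_j(g_j-g)\Vert_{C^{k+j}}\leq2^{-j}\min\{\epsilon,\epsilon_0\}\]
for every choice of the $T_j$. Then $h=\sum_j\chi_j(g_j-g)$ is small and decays as required, and $g+h=g_j$ on $S_j$.

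Apply Theorem \ref{glue} to $g+h$ and to all points $x\in X_j$, $j\geq1$, with $B_{D(R_j)}(x)\subset S_j$. The solution $u$ is bounded on $S_j$ in terms of $\delta_j$. Suppose that $T_j\geq4(\ell_j+D(R_j)+1)$. Then every point of
\[S_j'=\{\tfrac54T_j\leq\mathrm{dist}(z,\cdot)\leq\tfrac74T_j\}\]
is within distance $\ell_j$ of one of the chosen wells. The Harnack inequality gives $u\geq c_j>0$ on $S_j'$, where $c_j$ depends on $\delta_j$, $R_j$ and $\ell_j$ but on none of the $T_i$. So we may also assume $T_j\geq c_j^{-2/(n-2)}$. Then each crossing of $S_j'$ has length at least $\frac14$ in the metric $u^{\frac4{n-2}}(g+h)$. A divergent curve crosses infinitely many of these shells, so this metric is complete.
\end{proof}

\begin{rem}
If $I$ is finite, the approximating solutions in the proof of Theorem \ref{glue} are bounded in $H_1^2$. So the metrics $g''$ of Theorem \ref{main} also admit infinitely many positive solutions in $H_1^2\cap L^\infty$, without any hypothesis on the Yamabe invariant at infinity. They need not be minimizers.
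\end{rem}

\begin{ex}\label{cap}
The metric $g=(1+|y|^2)^{-1}g_E$ on $\R^n$ is asymptotic to a round cylinder and has bounded geometry. Its scalar curvature is
\[\s_g=(n-1)\frac{2n+(n-2)|y|^2}{1+|y|^2}\geq(n-1)(n-2).\]
By the theorem of Caffarelli, Gidas and Spruck \cite{CGS}, every conformal metric of constant positive scalar curvature is a round sphere with one point removed, and hence incomplete. So the perturbation cannot be omitted in Theorem \ref{main} or in Theorem \ref{decay}.
\end{ex}

If the conformal class is not prescribed, no exception remains.

\begin{cor}
Let $(M,g)$ be a connected noncompact manifold of bounded geometry and dimension $n\geq3$. Then every path component of $\cM^+$ contains a metric of constant scalar curvature $1$.
\end{cor}

\begin{proof}
Path components of $\cM^+$ are open. By Theorem \ref{main}, each contains a metric $g'$ with a solution $u$ such that $u^{\frac4{n-2}}g'\in\cM$. The path $(1-t+tu)^{\frac4{n-2}}g'$, $0\leq t\leq1$, stays in $\cM^+$, because $L_{g'}(1-t+tu)=(1-t)\s_{g'}+tu^{\pc-1}$.
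\end{proof}

\begin{appendix}
\section{Estimates on manifolds of bounded geometry}\label{app}

\begin{rem}\label{facts}
The following standard facts hold uniformly for $g'\in\cU$.

i) The embedding $H_1^2\hookrightarrow L^p$ is continuous for $2\leq p\leq\pc$, see \cite{Heb}. For $p<\pc$ and $\alpha>0$, the map $v\mapsto\rho^\alpha v$ from $H_1^2$ to $L^p$ is compact. This is a special case of the embeddings of \cite{Skr} used in \cite{Gr}. It also follows from Rellich's theorem, since $\rho\to0$ at infinity.

ii) For each $y\in M$ there is a smooth function $r_y$ such that $r_y-\mathrm{dist}(y,\cdot)$ and all $g$-covariant derivatives of $r_y$ of order at least one are bounded independently of $y$, see \cite[Lem.~2.1]{Shu}.

iii) Let $u\geq0$ satisfy $a_n\Delta u\leq Vu$ weakly on $B_r(y)$, where $r\leq1$ and $V\in L^q$ with $q>\frac n2$. For $r'<r$ we then have $\sup_{B_{r'}(y)}u\leq C\Vert u\Vert_{L^1(B_r(y))}$, where $C$ depends on $r$, $r'$, $q$ and $\Vert V\Vert_q$, but not on $y$. Nonnegative solutions of $a_n\Delta u=Vu$ with bounded $V$ satisfy a uniform Harnack inequality on such balls. See \cite[Chapter 4]{HL} and \cite[Chapter 8]{GT}.
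\end{rem}

The last lemma is a local form of the argument of Trudinger \cite{Tr} and Aubin \cite{Au} that excludes concentration below the energy of the sphere.

\begin{lem}\label{sup}
For $\delta,K>0$ there is a constant $C$ with the following property. Let $g'\in\cU$, $p\in[p_1,\pc)$ and $y\in M$. Let $0\leq u\in H_1^2$ satisfy $a_n\Delta u\leq Vu$ weakly on $B_1(y)$, where
\[0\leq V\leq Ku^{p-2},\qquad\Vert V\Vert_{L^{\frac p{p-2}}(B_1(y))}\leq Y-\delta,\qquad\Vert u\Vert_{L^p(B_1(y))}\leq K.\]
Then $\sup_{B_{1/2}(y)}u\leq C\Vert u\Vert_{L^2(B_1(y))}$.
\end{lem}

\begin{proof}
Since $\frac p{p-2}>\frac n2$, the function $u$ is locally bounded. We have to find a bound that does not depend on $p$. By the sharp Euclidean Sobolev inequality there is $r\leq\frac18$ such that every ball of radius $r$ has volume at most $1$ and
\[a_n\Vert\d\phi\Vert_2^2\geq(Y-\tfrac\delta2)\Vert\phi\Vert_\pc^2\]
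for all $\phi$ supported in it. Consider such a ball with center in $B_{3/4}(y)$ and a cut-off function $\zeta$ supported in it. On this ball $\Vert V\Vert_{n/2}\leq Y-\delta$. For $\gamma>1$ and $\eta>0$, testing with $\zeta^2u^{2\gamma-1}$ gives
\[\Big(\frac{2\gamma-1}{\gamma^2}-\eta\Big)a_n\Vert\d(\zeta u^\gamma)\Vert_2^2\leq(Y-\delta)\Vert\zeta u^\gamma\Vert_\pc^2+C(\eta)\int|\d\zeta|^2u^{2\gamma}.\]
Fix $\gamma\in(1,\frac{p_1}2]$ close to $1$ and $\eta$ small, both depending only on $\delta$ and $n$. Then the first term on the right can be absorbed, and the second is bounded in terms of $K$ and $r$. So $u$ is bounded in $L^{\gamma\pc}(B_{3/4}(y))$. Hence $V\leq K(1+u)^{\pc-2}$ is bounded in $L^{\gamma n/2}(B_{3/4}(y))$, and Remark \ref{facts}.iii gives the claim.
\end{proof}
\end{appendix}

\end{document}
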